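# Sharp thresholds for sector identification by spanning trees and hierarchical clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many return records are needed to identify economic sectors from a filtered correlation matrix. In a Gaussian factor model with $n$ stocks, sectors of size about $n^\alpha$ and weak intra-sector correlation $\rho$, the critical number is
$$T_c=2\left(\sqrt{1+\beta\alpha}-\sqrt\alpha\right)^2\frac{\log n}{\rho^2},$$
where $\beta=0$ for average linkage, $\beta=1/3$ for the minimum spanning tree and $\beta=1$ for the single linkage tree. For the last two, an explicit rule recovers almost all sector labels above $T_c$, and no estimator based on the tree beats chance below it. We also prove that neither the leading eigenvectors nor the trees dominate the other.

## 1. Introduction

A large correlation matrix is usually reduced to a simpler object before it is interpreted. Common choices are the eigenvectors selected by Random Matrix Theory (RMT) [1], the Minimum Spanning Tree (MST) [2], the trees of Single Linkage and Average Linkage Cluster Analysis (SLCA and ALCA), and the Planar Maximally Filtered Graph (PMFG) [3]. Coronnello, Tumminello, Lillo, Miccichè and Mantegna [4] compared these on 92 London stocks. They found that the methods respond differently to different sectors, and suggested that no one of them extracts all the economic information. Filters were later compared through the Kullback–Leibler divergence [5].

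The closest rigorous result that we know is due to Ghoshdastidar, Perrot and von Luxburg [6]. For independent Gaussian similarities, they show that single linkage recovers a planted hierarchy exactly at signal-to-noise ratio about $4\sqrt{\log n}$, and fails at $\frac14\sqrt{\log m}$, where $m$ is the block size. Average linkage has recovery guarantees when started from preliminary clusters [7,8]. Minimax rates are known for clustering variables from the full matrix [9], and the MST has been analysed as an estimator of a planted tree [10]. These works give neither sharp constants for the filters nor limits on what any procedure can extract from a tree.

We obtain both. When the number of sectors is bounded, the thresholds are as follows.

| Filter | $\beta$ | $T_c\,\rho^2/\log n$ |
|---|---|---|
| ALCA tree | $0$ | $0$ |
| MST | $1/3$ | $14/3-8/\sqrt3\approx0.048$ |
| SLCA tree | $1$ | $6-4\sqrt2\approx0.343$ |

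The MST and the SLCA tree come from the same algorithm, yet the MST needs about seven times fewer records.

The value $1/3$ comes from the critical window of a random graph. Konarovskyi and Limic [11] found the same scale of coupling between blocks in a study of component sizes. Our analysis across scales follows the approach of Addario-Berry, Broutin and Reed [12] to the MST without sectors. The rule that attains the MST threshold is Stuetzle's runt pruning [13]. Our reduction to independent entries uses an entropy chain rule, as in [14].

Section 2 fixes the methods and Section 3 states the theorem and prepares its proof. Section 4 treats the regime above the thresholds, Section 5 the regime below them, and Section 6 concludes.

## 2. Methods

Every method acts on a sample correlation matrix $R$. An estimator returns a partition of the stocks. Its *accuracy* is the largest fraction of stocks that are correctly placed under a one-to-one matching of parts with sectors.

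### 2.1 Random Matrix Theory

Following [1,4], one examines the leading eigenvectors of $R$ and the weight that they place on each sector.

### 2.2 Hierarchical Clustering Methods

SLCA and ALCA start from singletons and repeatedly merge the two most similar clusters. Similarity is the largest correlation between the two clusters for SLCA, and the mean correlation for ALCA. Its value at a merge is the *height* of that merge. Heights decrease, and the partition *at level* $h$ is the result of all merges of height at least $h$.

The MST records the pair of stocks responsible for each SLCA merge, together with its correlation. The SLCA tree records only the merged clusters and the height.

*Runt pruning* with parameter $\Lambda$ scans the MST edges in order of decreasing correlation. It merges the clusters at the two ends unless both are *large*, meaning of size at least $\Lambda$. Scanning all pairs would give the same result. Indeed, by induction, each component of the graph of scanned pairs is either one cluster or a union of large clusters.

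### 2.3 The Planar Maximally Filtered Graph

The PMFG scans all pairs in the same order and keeps an edge whenever planarity allows. It contains the MST [3].

## 3. The Model and Its Thresholds

### 3.1 The Model

The sector labels $\sigma_1,\dots,\sigma_n$ are independent and uniform on $\{1,\dots,K\}$. We assume $K\ge2$ and $m=n/K=n^{\alpha+o(1)}$, with $0<\alpha\le1$. The return series are
$$r_i=a_i\mathbf 1+\gamma_i f+v_i\left(\sqrt\rho\,g_{\sigma_i}+\sqrt{1-\rho}\,e_i\right)\in\mathbb R^T .$$
Here $f$ is an observed, nonconstant market index. The $g_s$ and $e_i$ are independent standard Gaussian vectors, independent of $f$ and $\sigma$. The constants $a_i$, $\gamma_i$ and $v_i>0$ are arbitrary.

Let $R$ be the correlation matrix of the residuals after regression on $\mathbf 1$ and $f$, and put $\nu=T-2$. Then $R_{ij}$ is the cosine between vectors $x_i,x_j\in\mathbb R^\nu$ of the form $\sqrt\rho\,g_{\sigma_i}+\sqrt{1-\rho}\,e_i$. Set
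$$W=\sqrt\nu\,R,\qquad \ell=\sqrt{2\log n},\qquad \mu=\rho\sqrt\nu=(u+o(1))\,\ell,$$
with $u>0$ fixed. Thus $T\sim2u^2\log n/\rho^2$.

We write w.h.p. for probability $1-o(1)$, and w.v.h.p. for probability $1-n^{-\omega(1)}$. The symbol $\lesssim$ hides powers of $\log n$, and $c,C$ denote positive constants. W.v.h.p. all sector sizes satisfy $n_s=m+O(\sqrt m\log n)$.

**Theorem.** *Assume $T\ge n^{2+c}$ for some $c>0$, and put $u_\beta=\sqrt{1+\beta\alpha}-\sqrt\alpha$. The following hold w.h.p.*

**(a) SLCA tree.** *If $u>u_1$, the maximal clusters of size at most $3m/2$ give accuracy $1-o(1)$. If $u<u_1$, any estimator computed from the tree and its heights has accuracy at most $1/K+o(1)$.*

**(b) MST.** *If $u>u_{1/3}$, runt pruning with $\Lambda=\frac32m^{2/3}\log n$ has accuracy $1-o(1)$. If $u<u_{1/3}$, any estimator computed from the weighted MST has accuracy at most $1/K+o(1)$.*

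**(c) ALCA tree.** *If $u>u_0$, the cut at correlation $0.8\rho$ has accuracy $1-o(1)$. If $u<u_0$, every partition into clusters of the tree has accuracy at most $1/2+o(1)$.*

**(d) RMT.** *Let $u>0$ be arbitrary. If $\alpha>1/2$, the projector on the $K$ leading eigenvectors is within $o(1)$, in operator norm, of the projector on the sector indicators. If $\alpha<1/2$, each of these eigenvectors places $o(1)$ of its squared norm on every sector.*

Part (d) is a routine perturbation argument, included for comparison. Parts (a)–(c) also hold for the *ideal matrix* $W^\circ$, whose entries are independent $N(\mu1\{\sigma_i=\sigma_j\},1)$ given $\sigma$.

### 3.2 Reduction to Independent Entries

**Lemma 1.** *(i) $W$ and $W^\circ$ can be coupled, with the same $\sigma$, so that $\max_{i\ne j}|W_{ij}-W^\circ_{ij}|=o(1)$ w.h.p.*

*(ii) Suppose that $\mu+1\le h_*=O(\ell)$ and that the expected number of entries of $W^\circ$ above $h_*-1$ is at most $n^{1+o(1)}$. Then $(\sigma,(W_{ij}\vee h_*))$ and $(\sigma,(W^\circ_{ij}\vee h_*))$ have total variation distance $o(1)$.*

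*Proof.* Fix $\sigma$ and put $\Delta=\sqrt{n/\nu}\,\log^3n$. For $j<k$ let $w_{kj}=\langle x_k,x_j\rangle/|x_j|$. Then $W_{kj}=\lambda_kw_{kj}$, where $\lambda_k=\sqrt\nu/|x_k|=1+O(\log n/\sqrt\nu)$ w.v.h.p. For $k=1,\dots,n$, reveal $w_{k1},\dots,w_{k,k-1}$, then $|x_k|^2$, then the rest of $x_k$.

Given the earlier vectors, $x_k\sim N(b,v^2I)$. Each coordinate of $b$ has variance $1-v^2\le n\rho^2$, and $b-\rho1\{\sigma_j=\sigma_k\}x_j$ is independent of $x_j$. Hence w.v.h.p.
$$\langle b,x_j\rangle/|x_j|=\mu1\{\sigma_j=\sigma_k\}+O(\Delta).$$

The conditional covariance of $(w_{kj})_j$ is $v^2$ times a principal submatrix of $R$. The off-diagonal entries of $R$ are $O(\log n/\sqrt\nu)$ w.v.h.p., so $\|R-I\|\le1/2$. Regression of $w_{kj}$ on its predecessors therefore explains variance $O(n\log^2n/\nu)$. Consequently, given the past, $w_{kj}$ is Gaussian, and w.v.h.p. its mean and standard deviation are within $O(\Delta)$ of the ideal ones. Using the standardized innovations as the noise in $W^\circ$ proves (i).

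For (ii), truncate such a Gaussian from below at $h_*-1$. Its density ratio to the ideal law is $\exp O(\Delta(1+y^2))$ at standardized value $y$. Its relative entropy is therefore $\lesssim\Delta^2p$, where $p$ is the ideal probability of exceeding $h_*-1$. These terms sum to at most $n^{2+o(1)}/\nu=o(1)$.

Given its past, $|x_k|^2=M+v^2\chi^2_d$, with $d=\nu-k+1$ and $M$ known. Since $|x_k|^2$ is unconditionally $\chi^2_\nu$,
$$\mathbb E(M+v^2d-\nu)^2=2\nu-2v^4d=O(n\log n).$$
The relative entropy of $\chi_d^2$ from the Gaussian with the same two moments is $O(1/d)$. So the expected conditional relative entropy of $|x_k|^2$ from $N(\nu,2\nu)$ is $O(n\log n/\nu)$. These terms also sum to $o(1)$.

Switch to the reference laws at the first violation of the bounds above, which costs $o(1)$ in total variation. The chain rule and Pinsker's inequality show that the truncated $w_{kj}$ and the $|x_k|^2$ are jointly within $o(1)$ of independent variables with the reference laws. Finally, multiplying independent ideal entries by the $\lambda_k$ changes their parameters by $O(\Delta)$, and the same entropy estimate applies. ∎

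### 3.3 The Associated Graph Process

Let $\Phi$ be the normal distribution function. We parametrize a decreasing level $h$ by the increasing time
$$t=m\log\frac{\Phi(h)}{\Phi(h-\mu)},\qquad\text{and set}\quad B(t)=-n\log\Phi(h).$$
The graph $\{W^\circ_{ij}\ge h\}$ can be generated by two independent kinds of edges.

- Every pair has received a *neutral edge* by time $t$ with probability $1-e^{-B(t)/n}$.
- Every pair within a sector receives a *sector edge* at an exponential time of mean $m$.

Write $G_t$ for the graph of sector edges and $\Gamma_t$ for the graph of all edges. The MST is obtained by accepting each edge that joins two components of $\Gamma$.

Gaussian tail estimates give $h=\mu+(\sqrt\alpha+o(1))\ell$ and
$$B(t)=n^{1-(u+\sqrt\alpha)^2+o(1)}\qquad\text{uniformly for }\tfrac12\le t\le\log^2n .$$
Thus $u>u_\beta$ gives $B\le m^{-\beta-\delta}$ on this range, and $u<u_\beta$ gives $B\ge m^{-\beta+\delta}$, for some small $\delta>0$.

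Lemma 1(ii) applies at the first time $t_*$ with $\max(t_*,B(t_*))=\log^2n$. The recovery proofs for (a) and (b) use only edges present at $t_*$. In the impossibility statements $B\ge m^{-1+\delta}$. Then $\Gamma_{t_*}$ is connected w.v.h.p., either by neutral edges alone or because neutral edges link the internally connected sectors. So the MST is determined by time $t_*$, and it suffices to prove (a) and (b) for $W^\circ$.

Define
$$t_1=1+m^{-1/3}\log n,\qquad t_{k+1}=t_k^{4/3},\qquad\eta_k=\min(t_k-1,1).$$
Let $H^s_1$ be the largest component of $G_{t_1}$ in sector $s$. Let $H_k^s$ be the component of $G_{t_k}$ containing it, and put $H_k=\bigcup_sH_k^s$. Let $k_*=O(\log n)$ be the first index with $t_{k_*}\ge\log n$.

**Lemma 2.** *Condition on sector sizes $m+O(\sqrt m\log n)$.*

*(i) For $t_1\le t\le\log^2n$, w.v.h.p. every sector contains a component of $G_t$ of size at least $(1-t^{-5/3})m$.*

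*(ii) W.v.h.p., whenever $t_{k+1}\le\log^2n$, all components of $G_{t_{k+1}}-H_k$ have size at most $L_k=C\eta_k^{-2}\log^2n$. Moreover, the largest component of sector $s$ contains $H_1^s$ throughout $[t_k,t_{k+1}]$.*

*(iii) The component of a given stock in $G_t$ has size at least $j$ with probability at most $C(\zeta+j^{-1/2})$, where $\zeta=(t-1)_++tm^{-1/2}\log n$. The same holds in $\Gamma_t$ with $B(t)$ added to $\zeta$.*

*(iv) Let $\log^4n\le L\le m^{2/3-\delta}$. At time $1-L^{-1/2}$, w.v.h.p. every sector has at least $cmL^{-1/2}$ stocks in components of $G$ of size at least $L$.*

*Proof.* These are variants of standard exploration arguments [15,16].

(i) Explore a sector one vertex per step. Give each vertex an independent geometric step at which it is discovered if still unseen. After $j$ steps, at least $D_j\sim\mathrm{Bin}(n_s,1-e^{-tj/m})$ vertices have been seen. The current component continues as long as $D_j>j$. It suffices to verify this inequality for $j/m\in[y_1,y_2]$, where $y_1=t^{-5/3}-t^{-11/6}$ and $y_2=1-t^{-11/6}$.

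The function $g(y)=1-e^{-ty}-y$ is concave and vanishes at $0$. Since $t-t^{-5/6}-\frac{11}6\log t\ge\frac17\log^2t$,
$$g(y_2)\ge t^{-11/6}\left(1-e^{-(\log^2t)/7}\right).$$
For $t=1+\eta\le2$, this gives $g\ge c\eta^2$ on $[y_1,y_2]$. W.v.h.p. $D_j-j-mg(j/m)=O(\sqrt{\eta m}\log n)$, which is negligible because $\eta^3m\ge\log^3n$. For $t>2$, $g$ is at least an inverse power of $\log n$, and the error is $O(\sqrt m\log n)$.

(ii) Delete the largest component at time $t_k$. By (i), the remaining vertices of the sector have unconditioned mean degree at most
$$t_{k+1}\left(t_k^{-5/3}+O(m^{-1/2}\log n)\right)\le1-c\eta_k$$
at time $t_{k+1}$. The subcritical tail bound $e^{-c\eta_k^2j}$ bounds all their components by $L_k$ w.v.h.p. This event implies that the deleted component is the largest, so conditioning on that fact at most doubles the failure probability. As $L_k$ is smaller than the component in (i), the second claim follows by induction.

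(iii) The component is dominated by a Poisson branching process of mean $1+O(\zeta)$, for which the bound is standard.

(iv) Repeatedly explore from an unused vertex among the unused vertices, stopping when $L$ are found. While fewer than $mL^{-1/2}$ vertices are used, a trial dominates a binomial branching process of mean $1-O(L^{-1/2})$. By the hitting-time formula, this process has total size $j$ with probability at least $cj^{-3/2}$ for $L\le j\le2L$. So a trial reaches $L$ with probability at least $cL^{-1/2}$. By (iii), it uses $O(\sqrt L)$ vertices on average.

Run $c'm/L$ trials with $c'$ small. Since $mL^{-3/2}\ge m^{\delta}$, Chernoff bounds show that w.v.h.p. the limit on used vertices is respected and at least $c''mL^{-3/2}$ trials succeed. ∎

## 4. Results: Above the Thresholds

### 4.1 Random Matrix Theory

Let $\Sigma$ be the population correlation matrix. Let $S_0$ be the sample covariance of the vectors $x_i$ after whitening by $\Sigma^{-1/2}$, and put $E=\sqrt{\nu/n}\,(S_0-I)$. The matrix $E$ is rotation invariant and independent of $\sigma$. W.h.p. $\|E\|\le2+o(1)$, and its spectral distribution tends to the semicircle on $[-2,2]$ [17].

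Since $\|\Sigma-I\|=o(1)$ and $|x_i|^2/\nu=1+O(\log n/\sqrt\nu)$,
$$\sqrt{\nu/n}\,(R-I)=\frac{\mu}{\sqrt n}\sum_s\mathbf 1_s\mathbf 1_s^{\top}+E+o(1)\tag{1}$$
in operator norm, where $\mathbf 1_s$ is the indicator of sector $s$. If $\alpha>1/2$, the $K$ nonzero eigenvalues of the first term diverge. The Davis–Kahan theorem gives the first half of (d).

### 4.2 The Single Linkage Tree

Let $B(\log^2n)\le m^{-1-\delta}$. At time $\log^2n$, every sector is connected w.v.h.p., and the expected number of neutral edges is $o(K)$. Hence w.h.p. all but $o(K)$ sectors are components of $\Gamma$. Each such sector is a cluster of the tree whose parent contains at least two whole sectors. This proves the first half of (a).

### 4.3 The Minimum Spanning Tree

Let $\varepsilon=B(\log^2n)\le m^{-1/3-\delta}$, and note that $\Lambda=\frac32\eta_1m$. In this subsection, neutral edges are counted up to time $\log^2n$.

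Call the components of $G_{t_k}$ outside $H_k$ *minor*. Let $\chi_k$ be the sum of their squared sizes, divided by $n$. Lemma 2 gives $\mathbb E|H_k|\lesssim\eta_kn$ and $\mathbb E\chi_k\lesssim1/\eta_k$. Outside an event of probability $\lesssim m^{-\delta/4}$, we therefore have
$$|H_k|\le m^{\delta/4}\eta_kn,\qquad\chi_k\le m^{\delta/4}/\eta_k\qquad(k\le k_*).$$

Condition on the sector edges, and let $S\subset H_k$. A *chain* from $S$ is a sequence of distinct neutral edges that starts in $S$, passes through distinct minor components (possibly none), and ends in $H_k$. The *fringe* of $S$ is the union of the minor components reachable from $S$ by neutral edges without passing through $H_k$. In a first-moment count, each minor component traversed contributes a factor $\varepsilon\chi_k\le m^{-3\delta/4}$. Thus
$$\mathbb P(S\text{ has a chain})\le2|S|\,\varepsilon m^{\delta/4}\eta_k,\qquad\mathbb E|\text{fringe}|\le2|S|m^{-3\delta/4}.\tag{2}$$

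**The first stage.** If $\eta\to0$ and $\eta^3N\to\infty$, the largest component of $G(N,(1+\eta)/N)$ has $(2+o(1))\eta N$ vertices w.h.p. [18]. Apply this and (2) to $S=H_1^s$ for a fixed sector $s$. W.h.p. the component of $\Gamma_{t_1}$ containing $H_1^s$ meets no other $H_1^r$, and its size lies in $[\Lambda,2\Lambda)$. It is then a single cluster of runt pruning.

Large clusters never merge, so sectors with this property keep distinct clusters. It remains to show that most of sector $s$ joins its cluster.

**The later stages.** Take $i\in H^s_{k+1}\setminus H^s_k$, and let $P$ be its component in $G_{t_{k+1}}-H_k$. Contract $H_k^s$ to a point and form the MST of the sector edges. Let $\mathrm{root}(i)$ be the stock at which the path from $i$ enters $H_k^s$.

W.v.h.p. $|P|\le L_k<\Lambda/2$. Apply (2) at stage $k+1$. Except with conditional probability $\lesssim m^{-3\delta/4}$, the set $P$ has no chain and its fringe has fewer than $\Lambda/2$ stocks. In that case $i$ joins the cluster of $\mathrm{root}(i)$ by time $t_{k+1}$, as we now check.

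Let $D$ be $P$ together with its fringe. Up to time $t_{k+1}$, the only edges leaving $D$ are sector edges from $P$ to $H_k^s$, and they arrive after $t_k$. By then every stock of $H_k^s$ is in a large cluster. Since $|D|<\Lambda$, a stock of $D$ is in a large cluster exactly when it has been connected to $H_k^s$. On edges touching $D$, runt pruning therefore coincides with the MST algorithm with $H_k^s$ contracted. As there is no chain, the fringe hangs from $P$ by bridges and does not affect the choices among sector edges. This proves the claim.

Let $q_k$ be the fraction of $H_k^s$ that lies, at time $t_k$, outside the cluster of the lowest-numbered stock of $H_1^s$. Condition on everything except the endpoints in $H_k^s$ of the sector edges that enter it after $t_k$. This determines $q_k$ and $H_{k+1}^s$, and leaves each $\mathrm{root}(i)$ uniform on $H_k^s$. Hence
$$\mathbb Eq_{k+1}\le\mathbb Eq_k+m^{-\delta/4+o(1)}.$$
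Since $\mathbb Eq_1=o(1)$ and $k_*=O(\log n)$, we get $\mathbb Eq_{k_*}=o(1)$. By Lemma 2, $H^s_{k_*}$ contains a fraction $1-o(1)$ of its sector. Averaging over sectors proves the first half of (b).

### 4.4 The Average Linkage Tree

Let $u+\sqrt\alpha>1$, and measure heights on the scale of $W$. All probability estimates are made for $W^\circ$. They tolerate the uniform $o(1)$ error of Lemma 1(i).

Choose a constant $k_0$ so large that, w.h.p., the average between any two disjoint sets of sizes $i,j>k_0$ is within $\mu/10$ of its mean. This is possible because there are at most $n^{i+j}$ such pairs, and each fails with probability at most $n^{-cij}$.

For $\sqrt\alpha/2<a<\sqrt\alpha$, put $h_k=\mu+a\ell/k$. A cluster at level $h_{k_0}$ has internal average at least $h_{k_0}$. A given $k$-set has this property with probability at most $n^{-ck(k-1)}$. So w.h.p. all these clusters have size at most a constant $k_1\ge k_0$, which does not depend on $a$. Now choose $a$ so close to $\sqrt\alpha$ that
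$$(u+a)^2-k_1(\alpha-a^2)>1.\tag{3}$$

**Small clusters.** A cluster is *pure* if it lies in one sector. Call a pure cluster of size $k\le k_1$ *late* if it is absorbed at a height below $h_k$.

Two disjoint $k$-sets in one sector have average at least $h_k$ with probability $n^{-a^2+o(1)}$. Put $J=n^{(a^2+\alpha)/2}$. The probability that some sector contains $J$ disjoint $k$-sets with no such pair is at most
$$n^{kJ}\exp\left(-J^2n^{-a^2-o(1)}\right)=o(1).$$
So at most $KJ=o(n)$ pure clusters of size $k$ are present at level $h_k$. Any other late cluster of size $k$ is formed from smaller late clusters. By induction on $k$, there are $o(n)$ late clusters.

Call a merge of sizes $i\le j$ *timely* if its height is at least $h_i$. Consider merge trees on $k\le k_1$ stocks in which all merges are timely and the last one joins pure clusters from different sectors. There are $O(n^2m^{k-2})$ candidates, and different merges use disjoint entries. Each pure merge is timely with probability at most $n^{-a^2+o(1)}$. The last is timely with probability at most $n^{-(u+a)^2+o(1)}$. By (3), the expected number of such trees is $o(n)$.

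Every impure cluster at level $h_{k_0}$ contains such a tree or a late cluster. Every pure cluster of size at most $k_0$ at that level is late. Hence all but $o(n)$ stocks lie, at that level, in pure clusters of size greater than $k_0$. Call these stocks *good* and the others *bad*.

**Large clusters.** We claim that, down to level $0.8\mu$, every cluster has a sector outside which it has at most $3/2$ times as many good stocks as it has bad stocks in total.

Absorbing a cluster of size at most $k_0$ adds only bad stocks, so it preserves the claim. Suppose two larger clusters merge, with sector proportions $p_s$ and $p'_s$. Then $\sum_sp_sp'_s\ge0.7$, so one sector $s$ holds at least 70% of each.

Consider either cluster, with $g$ good and $b$ bad stocks. If $s$ holds the most good stocks, the induction hypothesis applies to $s$. Otherwise $0.7(g+b)\le g/2+b$, which gives $g\le3b/2$. In both cases at most $3b/2$ good stocks lie outside $s$, and the claim follows.

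At level $0.8\mu$, the clusters that are more than 1% bad contain $o(n)$ stocks in total. Each remaining cluster is at least 97.5% pure. Two of them cannot have the same dominant sector, since their average would be at least $0.85\mu$. By the claim, they contain $o(n)$ misplaced stocks in total. This proves the first half of (c).

### 4.5 The Planar Maximally Filtered Graph

The MST can be extracted from the weighted PMFG. Hence the PMFG also permits accuracy $1-o(1)$ when $u>u_{1/3}$.

## 5. Results: Below the Thresholds

### 5.1 Random Matrix Theory

If $\alpha<1/2$, the first term on the right of (1) is $o(1)$. Since $K=o(n)$, the $K$ leading eigenvalues of (1) are $2-o(1)$. Their eigenvectors are therefore within $o(1)$ of the span of $o(n)$ leading eigenvectors of $E$.

This span is a uniformly random subspace, independent of $\sigma$. Its projection onto the $o(n)$ coordinates of any sector has norm $o(1)$ w.v.h.p. This completes (d).

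### 5.2 The Minimum Spanning Tree

The absence of an edge from the MST also carries information about the labels. We bound its total contribution by comparison with a law under which pieces of the tree have independent labels.

**Lemma 3.** *Let $\mathbb P$ and $\mathbb Q$ be laws of $(\sigma,O)$, where the observation $O$ determines a partition into pieces. Assume that:*

- *under $\mathbb Q$, given $O$, each piece receives one uniform label, independently of the others;*
- *under $\mathbb P$, w.h.p. all but $o(n)$ stocks lie in pieces of size at most $S$;*
- *$D(\mathbb P\|\mathbb Q)+K\log n=o(n/S)$, where $D$ is relative entropy.*

*Then every estimator based on $O$ has accuracy at most $1/K+o(1)$ w.h.p. under $\mathbb P$.*

*Proof.* Fix $\gamma>0$. Let $A$ be the event that some matching places more than $(1/K+\gamma)n$ stocks of the small pieces correctly. Hoeffding's inequality gives $\mathbb Q(A)\le(n+1)^Ke^{-2\gamma^2n/S}$. Now use $\mathbb P(A)\le(D(\mathbb P\|\mathbb Q)+\log2)/\log(1/\mathbb Q(A))$. ∎

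Let $\mathcal C$ be the component of stock 1 in $\Gamma_t$. Let $N_s$ be its number of stocks in sector $s$, and put $\bar N=|\mathcal C|/K$. Define
$$\varphi_{ij}=K1\{\sigma_i=\sigma_j\}-1,\qquad Y_t=\frac K{|\mathcal C|}\sum_s(N_s-\bar N)^2 .$$
Exchangeability, together with $\mathbb E\varphi_{1j}=0$ for $j\neq1$, gives
$$\mathbb EY_t=\mathbb E\sum_{j\in\mathcal C}\varphi_{1j}=K-1-\mathbb E\sum_{j\notin\mathcal C}\varphi_{1j}.\tag{4}$$
In particular, $\mathbb EY_t\le K\,\mathbb En_{\sigma_1}\le2n$.

For small $\delta>0$, set
$$\varepsilon=m^{-1/3+\delta},\qquad L=\varepsilon^{-2}\log^4n,\qquad t_0=1-L^{-1/2},\qquad\vartheta_0=cL^{-1/2},$$
with $c$ as in Lemma 2(iv). Let $H_0$ be the union of the components of $G_{t_0}$ of size at least $L$.

**Lemma 4.** *For $t<1$, $\mathbb EY_t\le K/(1-t)$. For $1\le t\le\log^2n$, we have $\mathbb EY_t\lesssim K/\vartheta$ in each of the following cases:*

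*(I) $B(1/2)\ge\varepsilon$, $t\le1+\vartheta_0/2$ and $\vartheta=\vartheta_0$;*

*(II) $t^{3/4}\ge t_1$, $\vartheta=1-t^{-5/4}$ and $B(t)\vartheta^2m\ge\log^2n$.*

*Proof.* Given $\mathcal C$ and its labels, the other labels are independent with law $\pi_s\propto e^{-z_s}$, where $z_s=t(N_s-\bar N)/m$. By exchangeability, the last term of (4), with its sign, is the expectation of
$$(n-|\mathcal C|)\Big(1-K\sum_s\pi_s\frac{N_s}{|\mathcal C|}\Big)=(n-|\mathcal C|)\,\frac K{|\mathcal C|}\,\frac{\sum_s(N_s-\bar N)(1-e^{-z_s})}{\sum_se^{-z_s}}.$$
This quantity is at most $n$. Also $\sum_se^{-z_s}\ge K$ and $0\le(1-e^{-z})/z\le e^{\max(-z,0)}$. Writing $y=|\mathcal C|/n$ and $y_-=\min_sN_s/m$, the quantity is therefore at most $FY_t$, where $F=t(1-y)e^{t(y-y_-)}$. We obtain
$$\mathbb EY_t\le K-1+\mathbb E\min(FY_t,n).\tag{5}$$
For $t<1$ we have $F\le t$, which proves the first assertion.

In case (I) take $H=H_0$. In case (II) let $H$ be the union of the largest components of the sectors in $G_{t^{3/4}}$. By Lemma 2, w.v.h.p. $H$ contains at least $\vartheta m$ stocks of each sector. Put $B=B(t)$ and $\eta=\min(t-1,1)$. In both cases
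$$t(1-\vartheta)\le1-\vartheta/5,\qquad B+\eta\ge c\vartheta,\qquad t-1\lesssim\vartheta .$$

*The set $H$ lies in one component of $\Gamma_t$ w.v.h.p.* Its constituent components have size at least $j=L$ in case (I), and at least $j=\vartheta m$ in case (II). In both cases $Bj\vartheta\ge c\log^2n$. Consider a bipartition of these components with $q$ of them on the lighter side. It is crossed by no neutral edge with probability at most $e^{-qBj\vartheta/2}$, and there are at most $n^q$ such bipartitions. A union bound proves the assertion. Call the component containing $H$ the *giant*.

*All other components are small.* Condition on $H$ and on $\Gamma_t-H$. Each outside stock independently has an edge to $H$ with probability at least $1-e^{-c\vartheta(B+\eta)}$. Here we use the neutral edges and, in case (II), the sector edges arriving in $(t^{3/4},t]$. In case (I), $\eta\le B$. Thus w.v.h.p. every other component has size at most
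$$L'=\frac{C\log^2n}{\vartheta(B+\eta)}.$$
Since $Y_t\le K|\mathcal C|$, Lemma 2(iii) gives
$$\mathbb E[Y_t;\,|\mathcal C|\le L']\lesssim K\left((B+\eta)L'+\sqrt{L'}\right)\lesssim K/\vartheta .\tag{6}$$

If $\mathcal C$ is the giant, then $y\ge y_-\ge\vartheta$. The function $t(1-y)e^{t(y-\vartheta)}$ is nonincreasing for $y\ge\vartheta$, so $F\le1-\vartheta/5$. If $\mathcal C$ is small, then $ty=o(1)$, and $F\le te^{(t-1)y}\le1+2(t-1)$. Inserting these bounds in (5) gives
$$\frac\vartheta5\,\mathbb E[Y_t;\text{giant}]\le K+2(t-1)\,\mathbb E[Y_t;\,|\mathcal C|\le L']+o(1)\lesssim K.$$
Together with (6), this proves the lemma. ∎

Now suppose $u<u_{1/3}$, so that $B(1/2)\ge\varepsilon$. Let $O$ record the MST edges accepted by time $\log^2n$, with their times and with their types, neutral or sector. W.h.p. it contains the whole weighted MST. The *pieces* are the components formed by the accepted sector edges.

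**The relative entropy.** Under $\mathbb Q$, keep the neutral edges as before, but let every pair receive a sector edge at rate $1/n$. Then label the pieces independently and uniformly.

Under $\mathbb P$, each accepted sector edge has rate $K/n$ instead of $1/n$. Under $\mathbb Q$, each such edge reduces the number of pieces by one, which multiplies the probability of the labelling by $K$. These factors cancel. Only the waiting-time factors remain, so on the support of $\mathbb P$,
$$\frac{d\mathbb P}{d\mathbb Q}=\exp\Big(-\frac1n\int_0^{\log^2n}\sum_{i<j}\varphi_{ij}\,1\{i,j\text{ not connected in }\Gamma_t\}\,dt\Big).\tag{7}$$

By (4), $D(\mathbb P\|\mathbb Q)\le\frac12\int_0^{\log^2n}\mathbb EY_t\,dt$. Use the bound $2n$ on $[1-1/n,1]$ and Lemma 4 elsewhere. Case (II) covers all $t\ge1+\vartheta_0/2$, since $\varepsilon\vartheta_0^2m=m^{3\delta-o(1)}$. The result is
$$D(\mathbb P\|\mathbb Q)\lesssim K.\tag{8}$$

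**The sizes of the pieces.** As an auxiliary process, merge clusters along sector edges alone. After time $t_0$, refuse any merge of two clusters that both have size at least $L$.

This process creates at most $2n$ clusters and is independent of the neutral edges. Since $\varepsilon L\vartheta_0\ge c\log^2n$, w.v.h.p. every one of its clusters of size at least $L$ meets $H_0$ or has a neutral edge to $H_0$ by time $t_0$. The connectivity argument of Lemma 4 also shows that $H_0$ lies in one component of $\Gamma_{t_0}$. Hence the ends of any refused edge are already connected in $\Gamma$, and that edge is not in the MST. Each piece is therefore contained in a final auxiliary cluster.

Fix a sector. Let $M$ be the total size of its auxiliary clusters of size at least $L$, and let $Z$ be the sum of their squared sizes. At time $t_0$ we have $M\ge\vartheta_0m$ w.v.h.p. We also have $\mathbb EZ\le Cm\sqrt L$, by the subcritical bound on the mean component size.

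Each later increase of $M$ has size $x<2L$. It either creates a new cluster of size at least $L$, or enlarges one chosen with probability proportional to its size. In both cases, the conditional expectation of $Z/M^2$ rises by at most
$$\frac{x^2}{(M+x)^2}\le2L\left(\frac1M-\frac1{M+x}\right).$$
These bounds telescope, and eventually $M=n_s$. The final value therefore satisfies
$$\mathbb E\,[Z/n_s^2]\le CL^{3/2}/m\lesssim m^{-3\delta}.$$
So the expected fraction of stocks in pieces larger than $S=m^{1-\delta}$ tends to zero. Since $n/S=Km^\delta$, Lemma 3 and (8) complete the proof of (b).

### 5.3 The Single Linkage Tree

Let $u<u_1$, so that $B(1/2)\ge m^{-1+\delta}$ with $\delta\le1/2$. Put $\tau=1+m^{-\delta/3}$. Case (II) of Lemma 4 holds for all $\tau\le t\le\log^2n$.

Let $X_t$ be the component that contains the largest component of $\Gamma_\tau$. By Lemma 2(ii) and the proof of Lemma 4, for each such $t$, w.v.h.p. $X_t$ is the giant and contains $H_1$.

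Modify $O$ as follows. When an edge joins a component to $X$ after time $\tau$, erase its endpoint in $X$. The modified record still determines the SLCA tree and its heights. Define the pieces using the sector edges whose two endpoints are recorded, and define $\mathbb Q$ as before for this record.

**The relative entropy.** Let $N_s$ and $\bar N$ now refer to $X_t$. An outside stock $i$ attaches by a sector edge at rate $N_{\sigma_i}/m$ under $\mathbb P$, and at rate $\bar N/m$ under $\mathbb Q$. Thus (7) acquires a factor $N_{\sigma_i}/\bar N$ for each such attachment.

The original factor contributes at most $O(nm^{-\delta/3})$ to the relative entropy. To see this, use $\mathbb EY_t\le2n$ on $[1-1/n,\tau]$ and Lemma 4 elsewhere.

By $\log x\le x-1$, the new factors contribute at most
$$\int_\tau^{\log^2n}\mathbb E\sum_s\frac{(n_s-N_s)N_s}{m}\,\frac{|N_s-\bar N|}{\bar N}\,dt.$$
W.v.h.p. $(n_s-N_s)N_s\le m^2$ and $\bar N\ge\vartheta m$. Exchangeability gives $\mathbb E\sum_s(N_s-\bar N)^2\le m\,\mathbb EY_t\lesssim n/\vartheta$. By Cauchy–Schwarz, the integrand is
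$$\lesssim\vartheta^{-3/2}\sqrt{Kn}\le Cnm^{-1/2+\delta/2}.$$
Altogether, $D(\mathbb P\|\mathbb Q)\lesssim nm^{-\delta/3}$.

**The sizes of the pieces.** Let $k'$ be the first index with $t_{k'}\ge1+1/\log n$. By Lemma 2, w.h.p. all but $o(n)$ stocks lie in $H_{k_*}\setminus H_{k'}$.

Take $i\in H_{k+1}\setminus H_k$ with $k'\le k<k_*$. All stocks of a piece enter $X$ together, and the piece gains no edges afterwards. The edges of the piece of $i$ have therefore arrived by time $t_{k+1}$. If this piece met $H_k$, they would have arrived by $t_k$, forcing $i\in H_k$. So the piece is connected in $G_{t_{k+1}}-H_k$, and its size is at most $L_k=O(\log^4n)$.

Lemma 3 with $S=C\log^4n$ completes the proof of (a).

### 5.4 The Average Linkage Tree

Let $u+\sqrt\alpha<a<1$, and consider the partition at level $a\ell$. We again use Lemma 1(i).

The union bounds of Section 4.4 give two facts w.h.p. First, only $o(n)$ singletons remain, since any $n^{(1+a^2)/2}$ stocks include a pair with $W_{ij}\ge a\ell$. Second, all clusters have size at most a constant $k_1$ depending only on $\alpha$, since their internal averages exceed $\mu$ by at least $\sqrt\alpha\,\ell$. Choose $a$ so close to $1$ that $k_1(1-a^2)<1-\alpha$.

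Every cluster is connected in the graph $\{W_{ij}\ge a\ell\}$. If it contains two stocks of one sector, take a shortest path in it between such a pair.

- The expected number of such paths of length one is $n^{1+\alpha-(a-u)^2+o(1)}=o(n)$.
- In a shortest path of length $2\le k<k_1$, every edge joins different sectors. The expected number of these is $n^{\alpha+k(1-a^2)+o(1)}=o(n)$.

Thus all but $o(n)$ stocks lie in clusters of size at least two in which no sector is repeated.

Now take any partition into clusters of the tree. Parts contained in a cluster of level $a\ell$ contribute at most $Kk_1=o(n)$ correct stocks. Every other part is a union of clusters of that level, and apart from the $o(n)$ exceptions at most half of each is correct. This completes (c) and the proof of the Theorem. ∎

## 6. Conclusions

Within this model, the differences in sensitivity reported in [4] become exact thresholds. ALCA needs the fewest records, followed by the MST and then the SLCA tree. For $u_{1/3}<u<u_1$, the MST identifies almost every stock, while its own hierarchical tree is useless to every estimator. This agrees qualitatively with the 5-minute data of [4], where Financial stocks group around a hub of the MST but cluster poorly in the SLCA tree.

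Neither the spectral nor the tree approach dominates. For $\alpha>1/2$ and $u<u_{1/3}$, the eigenvectors reveal the sectors and the MST does not. For $\alpha<1/2$ and $u>u_{1/3}$, the MST recovers them while no leading eigenvector concentrates on a sector.

The result has limits. It assumes statistically equivalent sectors and an observed market factor. It is asymptotic and requires $T\ge n^{2+c}$, hence weak residual correlations. For scale, the 5-minute series of [4] have $T>n^2$, but the daily series do not. The converse for ALCA covers partitions into its clusters, not arbitrary functions of its tree. For the PMFG we have only the upper bound $u_{1/3}$, and whether its additional edges lower the threshold remains open.

## References

1. P. Gopikrishnan, B. Rosenow, V. Plerou, H. E. Stanley, *Phys. Rev. E* **64**, 035106 (2001).
2. R. N. Mantegna, *Eur. Phys. J. B* **11**, 193 (1999).
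3. M. Tumminello, T. Aste, T. Di Matteo, R. N. Mantegna, *PNAS* **102**, 10421 (2005).
4. C. Coronnello, M. Tumminello, F. Lillo, S. Miccichè, R. N. Mantegna, arXiv:cond-mat/0508122.
5. M. Tumminello, F. Lillo, R. N. Mantegna, arXiv:0809.4615.
6. D. Ghoshdastidar, M. Perrot, U. von Luxburg, arXiv:1811.00928.
7. V. Cohen-Addad, V. Kanade, F. Mallmann-Trenn, C. Mathieu, arXiv:1704.02147.
8. M. Dreveton, D. Kuroda, M. Grossglauser, P. Thiran, arXiv:2306.00833.
9. F. Bunea, C. Giraud, X. Luo, M. Royer, N. Verzelen, *Ann. Statist.* **48**, 111 (2020).
10. M. Moharrami, C. Moore, J. Xu, arXiv:2502.08790.
11. V. Konarovskyi, V. Limic, arXiv:2003.10958.
12. L. Addario-Berry, N. Broutin, B. Reed, *Random Struct. Alg.* **35**, 323 (2009).
13. W. Stuetzle, *J. Classification* **20**, 25 (2003).
14. S. Bubeck, S. Ganguly, *Int. Math. Res. Not.* **2018**, 588.
15. R. M. Karp, *Random Struct. Alg.* **1**, 73 (1990).
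16. R. van der Hofstad, *Random Graphs and Complex Networks*, Vol. 1, Cambridge University Press (2017).
17. Z. D. Bai, Y. Q. Yin, *Ann. Probab.* **16**, 863 (1988); K. R. Davidson, S. J. Szarek, in *Handbook of the Geometry of Banach Spaces*, Vol. 1 (2001).
18. T. Łuczak, *Random Struct. Alg.* **1**, 287 (1990).
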